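# Large deviations over the whole run and optimal step sizes for stochastic approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known large deviation principles for stochastic approximations with state-dependent Markov noise describe the algorithm over a bounded window of ODE time. They do not determine the probability that a run started at time zero is still far from every stable equilibrium after $n$ steps. We determine the exponential rate of this probability for gradient-like mean fields. For step sizes $cn^{-\gamma}$, $0<\gamma<1$, we prove a large deviation principle for the $n$th iterate. It has a phase transition at $\gamma=1/2$, where the rate function combines the quasipotential with the unstable spectrum of the saddles. We then optimize over step size schedules. In the presence of a saddle, the smallest achievable failure probability is $\exp\{-(1+o(1))\sqrt{n/\mathcal C}\}$, with an explicit constant $\mathcal C$ and an explicit optimal schedule. Stochastic gradient descent and persistent contrastive divergence are treated as examples.

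## 1. Introduction

A stochastic approximation (SA) algorithm, in the sense of Robbins and Monro [28], looks for a zero of a vector field that is observed with noise. When the noise is produced by a Markov kernel depending on the current iterate, the algorithm takes the form

$$X_k=X_{k-1}+\varepsilon_k\,g(X_{k-1},Y_k),\qquad P(Y_k\in\cdot\mid\mathcal F_{k-1})=\rho_{X_{k-1}}(Y_{k-1},\cdot).\tag{1.1}$$

Let $\pi_x$ be the invariant law of $\rho_x$ and let $\bar g(x)=\int g(x,y)\pi_x(dy)$. On the time scale $t_k=\varepsilon_1+\dots+\varepsilon_k$, the iterates follow the ODE $\dot x=\bar g(x)$.

Hult, Lindhe, Nyquist and Wu [18] study deviations from this ODE in order to understand how a learning algorithm can lose what it has learned. Their large deviation principle (LDP), like the earlier ones in [13, 24], restarts the algorithm from a given point at a late step and follows it for a bounded ODE time. Two questions lie outside this framework. If the algorithm is started once and run for $n$ steps, how likely is it to end far from every stable equilibrium? Which step sizes make this least likely?

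We answer both questions for gradient-like mean fields. A run can fail in two ways. It can be pushed out of a stable equilibrium, at a cost $V/\varepsilon_n$, where $V$ is a quasipotential. It can also remain near a saddle. The second mechanism has zero action, so an LDP on a bounded window does not detect it. Its cost over the whole run turns out to be $\Lambda t_n$, where $\Lambda$ is the sum of the real parts of the unstable eigenvalues. For $\varepsilon_n=cn^{-\gamma}$ we obtain

$$-\log P(\text{failure at step }n)\sim\begin{cases}V_\delta\,n^\gamma/c,&\gamma<1/2,\\ \min\{V_\delta/c,\ 2c\Lambda_*\}\sqrt n,&\gamma=1/2,\\ c\Lambda_*\,n^{1-\gamma}/(1-\gamma),&\gamma>1/2.\end{cases}\tag{1.2}$$

Here failure means being at distance at least $\delta$ from the stable equilibria, $V_\delta$ is the cost of travelling that far, and $\Lambda_*$ is the smallest value of $\Lambda$ among the saddles.

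The paper makes three contributions. Theorem 3.1 is a full LDP for $X_n$, which allows degenerate and non-isolated equilibria. Theorem 3.2 gives the exact rate at which saddles are avoided in the Robbins–Monro range $1/2<\gamma<1$. Theorem 3.4 finds the best failure exponent over a class of schedules that may depend on the horizon and need not be monotone. For a single saddle with barrier $V$, the best worst-case failure probability is

$$\exp\big\{-(1+o(1))\sqrt{2\Lambda Vn}\big\}.$$

The optimal steps are $\varepsilon_k\approx\sqrt{V/(2\Lambda k)}$, followed by a short final decrease.

Our assumptions on the noise are stronger than those of [18]: we require smooth coefficients, uniform mixing and bounded iterates. The LDP for $\gamma=1$ and step sizes that depend on the observations are not treated.

Section 2 contains the setting and a heuristic derivation. Section 3 states the results and the expansion on which all proofs rest. Sections 4 and 5 discuss earlier work and examples. Sections 6 and 7 prove the upper and lower bounds of the LDP, and Sections 8 and 9 prove Theorems 3.2 and 3.4. The appendix contains a matrix lemma.

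## 2. Preliminaries

### 2.1. Notation and definitions

The open $\delta$-neighborhood of $E\subset\mathbb R^d$ is $E^\delta$. The lower semicontinuous envelope of a function $u$ is $u_*$. We write $\|g\|$ for the supremum norm and $C$ for constants that may change from line to line.

A sequence $\{X_n\}$ satisfies the LDP with speed $\beta_n$ and lower semicontinuous rate function $I$ if, for all closed $F$ and open $O$,

$$\limsup_n\beta_n^{-1}\log P(X_n\in F)\le-\inf_FI,\qquad\liminf_n\beta_n^{-1}\log P(X_n\in O)\ge-\inf_OI.$$

### 2.2. Stochastic approximation and step sizes

In (1.1), $X_k\in\mathbb R^d$, the noise takes values in a measurable space $\mathcal Y$, and $\{\mathcal F_k\}$ is the natural filtration. The law of the process started from $(x,y)$ at step $k$ is $P_{k,x,y}$. Schedules are deterministic, with steps in $(0,1/2]$. Put

$$\varepsilon_0=\varepsilon_1,\qquad\beta_k=1/\varepsilon_k,\qquad\Theta_{k,l}=\sum_{k<i\le l}|\log(\varepsilon_i/\varepsilon_{i-1})|.$$

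A schedule is *polynomial* if $\varepsilon_k=ck^{-\gamma}$ for all large $k$, where $c>0$ and $0<\gamma<1$. It is *$B$-regular* if $\varepsilon_k\le B\varepsilon_l$ whenever $|t_k-t_l|\le1$. Steps at most $T$ apart in ODE time then have ratio at most $B^{2T+1}$.

A sequence of schedules, one for each horizon $n$, is *admissible* if all are $B$-regular with the same $B$ and

$$(1+\Theta_{0,n})(\varepsilon_n+n^{-1/2})\to0.\tag{2.1}$$

For nonincreasing $B$-regular schedules, (2.1) just says $\varepsilon_n\to0$, since then $\Theta_{0,n}=\log(\beta_n/\beta_0)\le\log(Bn)$. Admissible sequences include polynomial steps, $c/k$, and horizon-dependent constant steps tending to zero. Among steps of order $n^{-1/2}$, they include all monotone schedules and cyclic schedules with $o(\sqrt n)$ cycles.

### 2.3. Assumptions

Assumptions (A.1)–(A.4) are in force throughout.

**(A.1)** $\rho_x(y,dy')=p_x(y,y')\rho(y,dy')$, where $\rho$ is a Markov kernel such that $\rho^{(l_0)}(y,\cdot)\le C\rho^{(l_0)}(\tilde y,\cdot)$ for some $l_0$ and all $y,\tilde y$. The measurable functions $g$ and $\log p$ are smooth in $x$ and bounded, as is each of their $x$-derivatives.

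**(A.2)** There are a compact convex set $\mathcal X$ and $\bar\varepsilon\in(0,1/2]$ such that $x+\varepsilon g(x,y)\in\mathcal X$ for all $x\in\mathcal X$, $y\in\mathcal Y$ and $0<\varepsilon\le\bar\varepsilon$. All steps are at most $\bar\varepsilon$, and $X_0\in\mathcal X$.

The bounds in (A.1) need only be checked near $\mathcal X$, because the coefficients can be modified elsewhere.

Consider the operator $\phi\mapsto\int e^{\langle\alpha,g(x,y')\rangle}\phi(y')\rho_x(\cdot,dy')$ on bounded measurable functions. By (A.1) and Birkhoff's contraction theorem [9], it has a simple isolated leading eigenvalue $e^{H(x,\alpha)}$, with eigenfunction $e^{\psi(x,\alpha,\cdot)}$ and $\psi$ bounded in $y$. We normalize $\psi$ to vanish at a fixed point of $\mathcal Y$. Perturbation theory for simple eigenvalues [20] shows that $H$ and $\psi$ are smooth in $(x,\alpha)$, uniformly in $y$. By construction,

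$$\tilde\rho_{x,\alpha}(y,dy')=e^{\langle\alpha,g(x,y')\rangle+\psi(x,\alpha,y')-\psi(x,\alpha,y)-H(x,\alpha)}\rho_x(y,dy')\tag{2.2}$$

is a Markov kernel.

The function $H$ is the limiting Hamiltonian of [12, 18], that is, the limit of $n^{-1}\log E\exp\sum_{i\le n}\langle\alpha,g(x,Y_i)\rangle$ under the frozen kernel $\rho_x$. It is therefore convex in $\alpha$, satisfies $|H|\le\|g\||\alpha|$, and

$$|H(x,\alpha)-H(x',\alpha)|\le C_H|x-x'|(1+|\alpha|).\tag{2.3}$$

Moreover $\psi(x,0,\cdot)=0$ and $\nabla_\alpha H(x,0)=\bar g(x)$. The matrix $\Sigma(x)=\nabla^2_\alpha H(x,0)$ is the asymptotic covariance of the noise.

**(A.3)** The set $K=\{x\in\mathcal X:\bar g(x)=0\}$ lies in the interior of $\mathcal X$. It has finitely many connected components $K_1,\dots,K_J$, called *classes*, and any two points of a class are joined by a Lipschitz curve in it. There is a smooth $f$ with $|\bar g|^2+|\nabla f|^2\le-C\langle\nabla f,\bar g\rangle$ on $\mathcal X$.

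**(A.4)** $\Sigma(z)$ is positive definite for $z\in K$.

The function $f$ is constant on each class. After multiplying it by a small constant, we may assume that for some $c_0>0$,

$$H(x,\nabla f(x))\le-c_0|\bar g(x)|^2,\qquad|\nabla f(x)|\le C|\bar g(x)|,\qquad x\in\mathcal X.\tag{2.4}$$

Let $L(x,\cdot)\ge0$ be the Legendre transform of $H(x,\cdot)$. The *action* of an absolutely continuous path is $S(\varphi)=\int_0^TL(\varphi,\dot\varphi)dt$. Paths of finite action are $\|g\|$-Lipschitz, and solutions of the ODE have zero action. The *quasipotential* $V(E,E')$ is the infimum of $S$ over paths of any duration from $E$ to $E'$.

Let $A(x)$ be the Jacobian of $\bar g$. Counting eigenvalues with multiplicity, define

$$\Lambda(z)=\sum_{\lambda\in\operatorname{spec}A(z)}(\operatorname{Re}\lambda)_+,\qquad\Lambda_j=\min_{z\in K_j}\Lambda(z),$$

and fix a minimizer $z_j\in K_j$. Put

$$\mathcal U=\{j:\Lambda_j>0\},\qquad K_{\rm s}=\bigcup_{j\notin\mathcal U}K_j,\qquad\Lambda_*=\min_{j\in\mathcal U}\Lambda_j.$$

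The following conditions are used only where stated.

**(B.1)** For $j\notin\mathcal U$, $f>f(K_j)$ on $K_j^\delta\setminus K_j$ for some $\delta>0$.

**(B.2)** For each $j$, $|f-f(K_j)|\le C|\bar g|^2$ near $K_j$.

**(B.3)** $V(K_i,K_j)<\infty$ for all $i,j$.

Condition (B.1) is the strict saddle property. Both (B.1) and (B.2) hold if all equilibria are hyperbolic, or if $\bar g$ is the negative gradient of a Morse–Bott function.

### 2.4. A heuristic derivation

This subsection is not used in the proofs. Near a saddle, the flow expands volume in the unstable directions at rate $\Lambda$, so staying there for ODE time $\tau$ should have probability about $e^{-\Lambda\tau}$. To be at $x$ at step $n$, the algorithm can wait at $K_j$ and then travel to $x$. The total cost is $\Lambda_jt_n+\beta_nV(K_j,x)$, and the two terms are comparable exactly when $\gamma=1/2$.

For a general schedule, the algorithm can climb to the saddle $K_j$ at step $k$ and stay until the end. This costs $\beta_kV(K_{\rm s},K_j)+\Lambda_j(t_n-t_k)$. Requiring every such cost to be at least $r$ bounds $\beta$ from below, and hence bounds $n=\int\beta\,dt$ from below by a multiple of $r^2$.

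## 3. Large deviations over the whole run

Fix an initial law and an infinite schedule. Call $K_j$ *attainable* if, for each $\delta>0$, $P(X_k\in K_j^\delta)>0$ for infinitely many $k$. For polynomial schedules, (B.3) makes every class attainable, by Lemmas 3.6(c) and 7.1.

**Theorem 3.1 (Large deviation principle).** *Let the schedule be polynomial, and assume (B.1) if $\gamma<1/2$. Set $a_j=0$ for $j\notin\mathcal U$. For $j\in\mathcal U$ set*

$$a_j=\infty\ \text{ if }\gamma<\tfrac12,\qquad a_j=2c^2\Lambda_j\ \text{ if }\gamma=\tfrac12,\qquad a_j=0\ \text{ if }\gamma>\tfrac12.$$

*Then $\{X_n\}$ satisfies the LDP on $\mathcal X$ with speed $\beta_n$. The rate function $I$ is the lower semicontinuous envelope of*

$$I_0(x)=\min\{a_j+V(K_j,x):K_j\text{ attainable}\}.$$

*Proof.* The upper bound is proved in Section 6.2 and the lower bound in Section 7.3. ∎

Applying the upper bound to $\mathcal X$ with $\gamma=1/2$ shows that $K_{\rm s}\ne\emptyset$. In the next three statements we assume that $\mathcal U\ne\emptyset$ and $0<\delta<\operatorname{dist}(K_{\rm s},K\setminus K_{\rm s})$.

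For $\gamma>1/2$, the function $I$ vanishes at attainable saddles, and failure is governed by a slower speed.

**Theorem 3.2 (Rate of saddle avoidance).** *Assume (B.1)–(B.3), and let the schedule be polynomial with $\gamma>1/2$. For every initial law,*

$$\lim_{n\to\infty}t_n^{-1}\log P(X_n\notin K_{\rm s}^\delta)=-\Lambda_*.$$

**Corollary 3.3.** *Assume (B.1)–(B.3), let the schedule be polynomial, and put $V_\delta=V(K_{\rm s},\{x:\operatorname{dist}(x,K_{\rm s})>\delta\})$. For all but countably many $\delta$, (1.2) holds for the event $\{X_n\notin K_{\rm s}^\delta\}$.*

*Proof.* For $\gamma>1/2$ this is Theorem 3.2. For $\gamma\le1/2$, the two bounds in Theorem 3.1 agree at every continuity point of the monotone function $\delta\mapsto V_\delta$. ∎

For $j\in\mathcal U$ put $V_j=V(K_{\rm s},K_j)$. Under (B.1) and (B.3), $0<V_j<\infty$, by Lemma 3.6(d). Define

$$\ell(s)=\max_{j\in\mathcal U}\frac{(1-\Lambda_js)_+}{V_j},\qquad\mathcal C=\int_0^\infty\ell(s)\,ds,\qquad\mathcal R_n=\sup_{x\in\mathcal X,\,y\in\mathcal Y}P_{0,x,y}(X_n\notin K_{\rm s}^\delta).$$

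**Theorem 3.4 (Optimal step sizes).** *Assume (B.1) and (B.3).*

*(a) Every admissible sequence of schedules satisfies $\liminf_nn^{-1/2}\log\mathcal R_n\ge-\mathcal C^{-1/2}$.*

*(b) Some admissible sequence of nonincreasing schedules satisfies $\lim_nn^{-1/2}\log\mathcal R_n=-\mathcal C^{-1/2}$.*

The optimal exponent does not depend on $\delta$. The schedules in (b) are given by (9.2). If one class minimizes both $\Lambda_j$ and $V_j$ over $\mathcal U$, then $\mathcal C=1/(2\Lambda_jV_j)$, which is the case described in the introduction.

### 3.1. A second order expansion

The cost $\Lambda$ contributes only $O(\varepsilon_k)$ per step, so the Hamiltonian alone cannot capture it. All our proofs use an expansion that keeps this order.

Let $v(x,y)=\nabla_\alpha\psi(x,0,y)$ and $\Sigma_0=gg^T+gv^T+vg^T$. Differentiate the total mass of (2.2) at $\alpha=0$. The first derivative gives $\rho_x(g+v)=v+\bar g$. The second, integrated against $\pi_x$, gives

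$$\Sigma(x)=\pi_x[(g+v)(g+v)^T]-\pi_x[(v+\bar g)(v+\bar g)^T]=\pi_x\Sigma_0+O(|\bar g(x)|).\tag{3.1}$$

Let $w=\sum_{i\ge1}\rho_x^{(i)}(\Sigma_0-\pi_x\Sigma_0)$. This function is smooth in $x$, uniformly in $y$, and solves $w-\rho_xw=\rho_x\Sigma_0-\pi_x\Sigma_0$.

Given smooth functions $U_k$, define

$$\Gamma_k(x,y)=\psi(x,\nabla U_k(x),y)+\tfrac12\varepsilon_k\operatorname{tr}\big(w(x,y)\nabla^2U_k(x)\big),$$

$$M_k=e^{\beta_kU_k(X_k)+\Gamma_k(X_k,Y_k)},\qquad G_k=\log\frac{E[M_k\mid\mathcal F_{k-1}]}{M_{k-1}}.$$

**Proposition 3.5.** *Suppose that $|\nabla U_k|\le a$ and $\varepsilon_k|\nabla^2U_k|\le a$ on $\mathcal X$ for all $k$. Then $|\Gamma_k|\le C$ on $\mathcal X\times\mathcal Y$. With all functions evaluated at $x=X_{k-1}$,*

$$G_k=\beta_kU_k-\beta_{k-1}U_{k-1}+H(x,\nabla U_k)+\tfrac12\varepsilon_k\operatorname{tr}(\Sigma\nabla^2U_k)+O(e_k+d_k),\tag{3.2}$$

*where*

$$e_k=\varepsilon_kD_2\big(|\bar g|+|\nabla U_k|+\varepsilon_kD_2\big)+\varepsilon_k^2D_3,$$

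$$d_k=\sup_{\mathcal X}\big(|\nabla U_k-\nabla U_{k-1}|+|\varepsilon_k\nabla^2U_k-\varepsilon_{k-1}\nabla^2U_{k-1}|\big),$$

*and $D_p=1+\sup\{|\nabla^pU_k(x')|:x'\in\mathcal X,\ |x'-x|\le\varepsilon_k\|g\|\}$. The constants depend only on $a$ and the model.*

*Proof.* The bound on $\Gamma_k$ is immediate, as is $|\Gamma_k-\Gamma_{k-1}|\le Cd_k$. Write $\varepsilon=\varepsilon_k$, $y=Y_{k-1}$, $\alpha=\nabla U_k(x)$, $Q=\nabla^2U_k(x)$, $g=g(x,y')$ and $x'=x+\varepsilon g$. Since $\psi(x,0,\cdot)=0$, we have $\nabla_x\psi=O(|\alpha|)$ and $\nabla_\alpha\psi=v+O(|\alpha|)$. Taylor's formula gives, uniformly in $y'$,

$$\beta_k(U_k(x')-U_k(x))=\langle\alpha,g\rangle+\tfrac12\varepsilon\langle g,Qg\rangle+O(e_k),$$

$$\Gamma_k(x',y')=\Gamma_k(x,y')+\varepsilon\langle v(x,y'),Qg\rangle+O(e_k).$$

Put $\chi(y')=\frac12\varepsilon\operatorname{tr}\big(Q[\Sigma_0(x,y')+w(x,y')-w(x,y)]\big)$. By (2.2),

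$$E[M_k\mid\mathcal F_{k-1}]=e^{\beta_kU_k(x)+\Gamma_k(x,y)+H(x,\alpha)+O(e_k)}\int e^{\chi(y')}\tilde\rho_{x,\alpha}(y,dy').$$

Here $\chi=O(\varepsilon D_2)$ is bounded, and $\tilde\rho_{x,\alpha}$ has density $1+O(|\alpha|)$ with respect to $\rho_x$. The logarithm of the integral is therefore $\rho_x\chi(y)+O(e_k)$. The equation for $w$ gives $\rho_x\chi(y)=\frac12\varepsilon\operatorname{tr}(Q\,\pi_x\Sigma_0)$, and (3.1) completes the proof. ∎

### 3.2. The quasipotential near the equilibria

**Lemma 3.6.**

*(a) $V$ vanishes on $K_j\times K_j$. Moreover $V(x,z)+V(z,x)\le C|x-z|^2$ for $z\in K$ and $x$ near $z$.*

*(b) Let $V(K_j,x')<\infty$ and $\eta>0$. There are $\delta,T>0$ such that each point of $K_j^\delta$ is joined to $x'$ by a path of duration $T$ and action at most $V(K_j,x')+\eta$.*

*(c) Under (B.3), there are $T_0,S_0$ such that each $x\in\mathcal X$ is joined to each $z_j$ by a path of duration $T_0$ and action at most $S_0$.*

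*(d) Under (B.1), $V(K_{\rm s},\mathbb R^d\setminus K_{\rm s}^\delta)>0$ for each $\delta>0$.*

*Proof.* (a) Let $x$ be near $K$ and $|\xi|$ small. By (A.4) and the inverse function theorem, $\xi=\nabla_\alpha H(x,\alpha)$ for some $\alpha$ with $|\alpha|\le C|\xi-\bar g(x)|$. Since $H(x,\alpha)\ge\langle\alpha,\bar g(x)\rangle$, it follows that $L(x,\xi)\le C|\xi-\bar g(x)|^2$. The segment between $x$ and $z$, run in unit time in either direction, thus has action $O(|x-z|^2)$. A fixed Lipschitz curve in $K_j$, run in time $T$, has action $O(1/T)$.

(b) Cover $K_j$ by finitely many small open balls centered in $K_j$. Move to a center along a segment, rest there at no cost so that all durations agree, and follow a fixed nearly optimal path to $x'$.

(c) The ODE preserves $\mathcal X$ by (A.2) and convexity. By (A.3), it enters any given neighborhood of $K$ in bounded time. Continue as in (b).

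(d) By (2.4), $\langle\nabla f(\varphi),\dot\varphi\rangle\le L(\varphi,\dot\varphi)$ while $\varphi\in\mathcal X$. By (B.1), a path leaving a small neighborhood of a class in $K_{\rm s}$ increases $f$ by a fixed positive amount. ∎

## 4. Related work

### 4.1. Large deviations for stochastic approximations

LDPs on bounded time windows were obtained in [12, 19] for constant steps, and in [13, 24, 18] for decreasing steps. We use the same Hamiltonian, but our proofs do not rely on those results. For stochastic gradient descent (SGD) with a constant step, Azizian, Iutzeler, Malick and Mertikopoulos [3, 4] describe the long-run distribution and hitting times through Freidlin–Wentzell theory [17]. Their time scales are exponential in $1/\varepsilon$, and $\Lambda$ does not appear.

For decreasing steps, Bajović, Jakovetić and Kar [5] obtain large deviation bounds for the last iterate when the objective is strongly convex. Armacki et al. [2] treat nonconvex objectives and bound the tail of the smallest gradient norm along the run. That criterion counts a visit to a saddle as a success.

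The closest result to Theorem 3.4 is due to van Parys [29], who finds the minimax failure exponent for convex objectives. It is linear in $n$. For simulated annealing, the optimization of a failure exponent over horizon-dependent schedules goes back to Catoni [11].

### 4.2. Saddles

Almost sure avoidance of unstable equilibria is due to Pemantle [27] and Brandière and Duflo [10]; see also [7]. For time-homogeneous diffusions near hyperbolic sets, Kifer [21, 22] identified the limiting escape rate, which equals $\Lambda$ at an equilibrium. Arapostathis, Biswas and Borkar [1] obtain $\Lambda$ through Riccati equations, as the cost of stabilizing an equilibrium. They also find three regimes in an ergodic control problem with small noise. The same Riccati identity appears in [23], and we do not claim it as new.

Several of our tools are also classical: perturbed test functions [16, 25], subsolutions as certificates for large deviation bounds [14], smooth strict subsolutions [15], and inf-convolution of semicontinuous solutions [6]. To our knowledge, Theorems 3.1, 3.2 and 3.4 are new even for independent noise.

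## 5. Applications

### 5.1. Stochastic gradients

Let $g(x,m)=-\nabla f_m(x)-\mu x$, where $\mu>0$ and the index $m$ is sampled independently and uniformly from a finite set. Suppose that the $f_m$ are real analytic with bounded gradients. Then (A.1) holds near any ball, and a large ball satisfies (A.2).

Take for $f$ the average of the $f_m$ plus $\mu|x|^2/2$. A compact analytic set has finitely many components, each connected by rectifiable curves [8], so (A.3) holds. Condition (A.4) says that the gradients $\nabla f_m(z)$ affinely span $\mathbb R^d$ at critical points. The quantity $\Lambda(z)$ is the trace of the negative part of the Hessian of the objective.

For an example in one dimension, take $g(x,y)=x-x^3+y$ with independent symmetric signs $y=\pm1$, and $\mathcal X=[-2,2]$. Then $\Lambda_*=1$. The barrier is $V=\int_0^1\alpha(x)dx$, where $\alpha(x)>0$ solves $\log\cosh\alpha=\alpha(x-x^3)$. The optimal value of $-\log\mathcal R_n$ is asymptotic to $\sqrt{2Vn}$.

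### 5.2. Persistent contrastive divergence

Consider the restricted Boltzmann machine of [18, Section 5.2], with weight decay $\mu>0$. A configuration $y$ of binary visible and hidden units has probability proportional to $e^{\langle x,\phi(y)\rangle}$. Here $\phi$ lists the units and the products of a visible and a hidden unit. The update is

$$g(x,y)=\bar\phi(x)-\phi(y)-\mu x,$$

where $\bar\phi(x)$ is the data average of the conditional mean of $\phi$ given the visible units. The kernel $\rho_x$ is the block Gibbs sampler.

The kernel has positive entries, and $\bar g$ is the negative gradient of the penalized negative log-likelihood, which is analytic. Thus (A.1)–(A.3) hold as above.

To check (A.4), suppose $\langle\xi,\Sigma\xi\rangle=0$. By the first equality in (3.1), $\langle\xi,g(x,y')+v(x,y')-v(x,y)-\bar g(x)\rangle$ has zero second moment under $\pi_x\otimes\rho_x$, so it vanishes for all $y,y'$. Taking $y=y'$ shows that $\langle\xi,\phi\rangle$ is constant, which forces $\xi=0$. Hence Theorem 3.1 applies to every data set when $1/2\le\gamma<1$, with no condition on the critical points.

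## 6. Large deviation upper bound

### 6.1. Construction of test functions

Let $N(\sigma)=\{x\in\mathcal X:|\bar g(x)|^2\le\sigma\}$. For small $\sigma$ this is a disjoint union of sets $N_j(\sigma)$, which shrink to $K_j$ as $\sigma\to0$. The first lemma produces the term $\Lambda_j$ in (3.2) without any use of invariant manifolds.

**Lemma 6.1.** *For $\eta>0$ there are $C$ and $\kappa\ge2$ such that, for all small $\sigma$, some smooth $q_\sigma$ has the following properties on $\mathcal X$.*

*(a) It vanishes off $N(\kappa\sigma)$, and $|q_\sigma|\le C\sigma$, $|\nabla q_\sigma|\le C|\bar g|$, $|\nabla^2q_\sigma|\le C$, $|\nabla^3q_\sigma|\le C\sigma^{-1/2}$.*

*(b) $H(x,-\nabla q_\sigma)\le\eta|\bar g|^2$.*

*(c) $\frac12\operatorname{tr}(\Sigma\nabla^2q_\sigma)\ge\Lambda_j-\eta$ on $N_j(\sigma)$.*

*Proof.* Fix $z\in K_j$ and let $\Xi$ be the matrix of Lemma A.1(b) for $A(z)$ and $\Sigma(z)$. For $x$ near $z$, with $A=A(x)$ and $\Sigma=\Sigma(x)$,

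$$\tfrac12\langle A^T\Xi\xi,\Sigma A^T\Xi\xi\rangle-\langle A^T\Xi\xi,\xi\rangle\le\tfrac\eta4|\xi|^2\ \text{ for all }\xi,\qquad\tfrac12\operatorname{tr}(\Sigma A^T\Xi A)\ge\Lambda_j-\tfrac\eta2.$$

For fixed $x$, these inequalities define a convex set of symmetric matrices $\Xi$. A partition of unity therefore gives a smooth field $\Xi(x)$ that satisfies them near each class.

Let $q=\frac12\langle\bar g,\Xi\bar g\rangle$. Then

$$\nabla q=A^T\Xi\bar g+O(|\bar g|^2),\qquad\nabla^2q=A^T\Xi A+O(|\bar g|).$$

Also $H(x,\alpha)=\langle\alpha,\bar g\rangle+\frac12\langle\alpha,\Sigma\alpha\rangle+O(|\alpha|^3)$. Hence, near $K_j$, we have $H(x,-\nabla q)\le\frac\eta2|\bar g|^2$ and $\frac12\operatorname{tr}(\Sigma\nabla^2q)\ge\Lambda_j-\eta$.

For $\theta\in(0,1)$, choose a smooth $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$, vanishes beyond some $\kappa\geq 2$, and satisfies $|s\zeta'(s)|\le\theta$. A slowly varying function of $\log s$ will do. Put $q_\sigma=q\,\zeta(|\bar g|^2/\sigma)$. Properties (a) and (c) follow by differentiation.

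Finally, $\nabla q_\sigma=\zeta\nabla q+O(\theta|\bar g|)$, and $\nabla_\alpha H=O(|\bar g|)$ when $\alpha=O(|\bar g|)$. By convexity,

$$H(x,-\nabla q_\sigma)\le\zeta H(x,-\nabla q)+C\theta|\bar g|^2,$$

with $C$ independent of $\theta$. A small $\theta$ gives (b). ∎

Call a bounded function $u$ on $\mathbb R^d$ *dominated* if $u(x')-u(x)\le V(x,x')$ for all $x,x'$. By Lemma 3.6(a), such a function is constant on each class and continuous at each point of $K$. It may be discontinuous elsewhere.

**Lemma 6.2.** *Let $u$ be dominated, $F\subset\mathcal X$ compact and nonempty, and $\eta>0$. For every small $\sigma$ there is a smooth $U$ such that*

$$U\le\sup u+\eta\ \text{ on }\mathcal X,\qquad U\ge\min_Fu_*-\eta\ \text{ on }F,\qquad|U-u(K_j)|\le\eta\ \text{ on }N_j(\sigma).$$

*Moreover there is $c_1>0$ such that, for $U_k\equiv U$ and all sufficiently small $\varepsilon_k$,*

$$G_k\le(\beta_k-\beta_{k-1})U(X_{k-1})+C|\varepsilon_k-\varepsilon_{k-1}|+\begin{cases}(\eta-\Lambda_j)\varepsilon_k,&X_{k-1}\in N_j(\sigma),\\-c_1,&X_{k-1}\notin N(\sigma).\end{cases}\tag{6.1}$$

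*Proof.* *Step 1: flattening.* Compose $u$ with a nondecreasing $1$-Lipschitz function that is within $\eta/4$ of the identity and constant near each value $u(K_j)$. Since $V\ge0$, the result is dominated. We may thus assume that $u$ is constant near each class.

*Step 2: smoothing.* Let $\omega=\sup u-\inf u$ and

$$u^s(x)=\min_z\{u_*(z)+e^s|x-z|^2\}.$$

This function is locally Lipschitz in $(x,s)$. Consider a point of differentiability, with minimizer $z$. There $\alpha:=\nabla u^s(x)=2e^s(x-z)$ and $\partial_su^s(x)=e^s|x-z|^2\le\omega$.

We claim that $H(z,\alpha)\le0$. Let $\phi_h$ be the flow of $\nabla_\alpha H(\cdot,\alpha)$, and let $\xi=\nabla_\alpha H(z,\alpha)$. The action of an orbit of this flow is continuous in its starting point. Domination along the flow therefore passes from $u$ to $u_*$, and

$$u_*(\phi_hz)-u_*(z)\le h\big(\langle\alpha,\xi\rangle-H(z,\alpha)\big)+o(h),\qquad h\downarrow0.$$

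By minimality of $z$, the left side is at least $h\langle\alpha,\xi\rangle+o(h)$. This proves the claim.

From (2.3) we now get, almost everywhere,

$$H(x,\nabla u^s)\le C_H\big(\sqrt\omega\,e^{-s/2}+2\partial_su^s\big).$$

Let $\bar u=s_0^{-1}\int_{s_0}^{2s_0}u^sds$. Jensen's inequality gives, almost everywhere,

$$H(x,\nabla\bar u)\le C_H\big(\sqrt\omega\,e^{-s_0/2}+2\omega/s_0\big).$$

All minimizers lie within $\sqrt\omega\,e^{-s_0/2}$ of $x$. For large $s_0$, it follows that $\bar u=u$ on a fixed neighborhood of $K$ and that $\bar u\ge\min_Fu_*-\eta/8$ on $F$.

Mollify $\bar u$, using Jensen's inequality and (2.3) again. We obtain an open neighborhood $O$ of $K$ with the following property. For every $e>0$, there is a smooth $\tilde u$ with values in $[\inf u,\sup u]$ that equals $u$ and is locally constant on $O$, is at least $\min_Fu_*-\eta/4$ on $F$, and satisfies $H(x,\nabla\tilde u)\le e$.

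*Step 3: strictness.* Put

$$U=(1-\theta)(\tilde u-q_\sigma)+\theta f.$$

First choose $\theta$ small in terms of $\eta$ and $\|u\|$. Then choose $e\le\frac12\theta c_0\min_{\mathcal X\setminus O}|\bar g|^2$, and take $q_\sigma$ from Lemma 6.1 with parameter $\min\{\eta/4,\theta c_0/2\}$. For small $\sigma$, we have $N(\kappa\sigma)\subset O$ and the stated bounds on $U$ hold.

Convexity and (2.4), applied separately on and off $O$, give

$$H(x,\nabla U)\le-\tfrac12\theta c_0|\bar g|^2\quad\text{on }\mathcal X.$$

In addition $|\nabla U|\le C|\bar g|$, and $\frac12\operatorname{tr}(\Sigma\nabla^2U)\le\eta/2-\Lambda_j$ on $N_j(\sigma)$. In (3.2), the error $O(e_k)$ is $O(\varepsilon_k|\bar g|+\varepsilon_k^2)$, which is at most $\frac14\theta c_0|\bar g|^2+C\varepsilon_k^2$. This proves (6.1). ∎

### 6.2. Proof of the upper bound

Let $F\subset\mathcal X$ be closed and nonempty, and let $\theta>0$. The function $u=\min\{I_0,1/\theta\}-\theta$ is dominated. Apply Lemma 6.2 with $\eta$ smaller than $\theta/2$, $\theta/(4c^2)$ and every positive $\Lambda_j$. Take $\sigma$ so small that, for classes that are not attainable, $N_j(\sigma)$ is almost surely not visited after some deterministic step. For the other classes, $U\le a_j-\theta/2$ on $N_j(\sigma)$.

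We have $\beta_k-\beta_{k-1}\to0$ and $\varepsilon_k-\varepsilon_{k-1}=o(\varepsilon_k)$. For large $k$, (6.1) gives the following.

- If $X_{k-1}\notin N(\sigma)$, then $G_k\le0$.
- If $X_{k-1}\in N_j(\sigma)$ and $a_j=0$, then $G_k\le1$ and $M_{k-1}\le Ce^{-\theta\beta_{k-1}/2}$.
- If $X_{k-1}\in N_j(\sigma)$ and $a_j=\infty$, then $\gamma<1/2$ and $\beta_k(\beta_k-\beta_{k-1})\to0$. Thus $\beta_kG_k\le\eta-\Lambda_j+o(1)\le0$.
- If $X_{k-1}\in N_j(\sigma)$ and $0<a_j<\infty$, then $\gamma=1/2$ and $\beta_k(\beta_k-\beta_{k-1})\to1/(2c^2)$. Thus $\beta_kG_k\le(a_j-\theta/2)/(2c^2)+\eta-\Lambda_j+o(1)\le0$.

In all cases $E[M_k\mid\mathcal F_{k-1}]\le M_{k-1}+Ce^{-\theta\beta_{k-1}/2}$. The last term is summable, so $\sup_nEe^{\beta_nU(X_n)}<\infty$. By Markov's inequality,

$$\limsup_n\beta_n^{-1}\log P(X_n\in F)\le-\min\{\inf_FI,1/\theta\}+2\theta.$$

Let $\theta\to0$. ∎

### 6.3. Confinement near stable classes

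**Lemma 6.3.** *Assume (B.1), let the schedule be polynomial, and let $j\notin\mathcal U$ and $\delta>0$. There are $\delta',h>0$ such that, for all large $k_1$,*

$$P\big(X_k\in K_j^{\delta'}\text{ and }X_l\notin K_j^\delta\text{ for some }l>k\ge k_1\mid\mathcal F_{k_1}\big)\le C\sum_{p\ge k_1}e^{-2h\beta_p}.$$

*Proof.* We may take $\delta$ small and $f(K_j)=0$. Let $5h>0$ be the minimum of $f$ on $\{\delta\le\operatorname{dist}(\cdot,K_j)\le2\delta\}$, and choose $\delta'<\delta$ with $f<h$ on $K_j^{\delta'}$. The compact set

$$D=\{x:\operatorname{dist}(x,K_j)\le\delta,\ h\le f(x)\le4h\}$$

contains no equilibrium. Since the steps are small, the event in the lemma requires some $p\ge k_1$ with $X_p\in D$ and $f(X_p)\le2h$, after which the process first leaves $D$ at a point where $f>4h$.

Take $U_k=f-4h$, which is nonpositive on $D$. By (2.4) and (3.2), $G_k\le0$ when $X_{k-1}\in D$ and $k$ is large. We have $M_p\le Ce^{-2h\beta_p}$, while $M\ge1/C$ at the exit. Apply optional stopping and sum over $p$. ∎

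## 7. Large deviation lower bound

Call a window $[k,l]$ of indices *$\varepsilon_*$-fine* if $\varepsilon_i(1+\Theta_{k,i})\le\varepsilon_*$ for $k\le i\le l$. For a polynomial schedule, every window that starts late enough is $\varepsilon_*$-fine.

### 7.1. Following a path

**Lemma 7.1.** *Given $B,T,S_0,\delta,\eta>0$, there is $\varepsilon_*>0$ with the following property. Let the schedule be $B$-regular, and let $[k,l]$ be $\varepsilon_*$-fine with $|t_l-t_k-T|\le\varepsilon_*$. Let $\varphi$ be a path of duration $T$ that starts in $\mathcal X$ and has $S(\varphi)\le S_0$. Then for all $y$,*

$$P_{k,\varphi(0),y}\big(|X_l-\varphi(T)|<\delta\big)\ge e^{-b(S(\varphi)+\eta)},\qquad b=\max_{k\le i\le l}\beta_i.$$

*Proof.* Shift time so that $t_k=0$, and continue $\varphi$ beyond $T$ by the ODE. Put

$$\varphi_i=\varphi(t_i),\qquad m_i=b\varepsilon_i\in[1,B^{2T+3}],\qquad\nu_i=\nu e^{-4C_Ht_i},\qquad U_i(x)=-\tfrac12m_i\nu_i|x-\varphi_i|^2.$$

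Choose $\nu$ so large that $C_H(T+1)/\nu_l\le\eta/2$ and $\nu_l\delta^2/8\ge S_0+\eta+1$. Constants below may depend on $\nu$.

Write $x=X_{i-1}$, $\xi=x-\varphi_i$ and $\alpha=\nabla U_i(x)=-m_i\nu_i\xi$. Since $\nu_{i-1}-\nu_i\ge4C_H\varepsilon_i\nu_i$,

$$\beta_iU_i-\beta_{i-1}U_{i-1}\ge2C_Hm_i\nu_i|\xi|^2-\beta_i\int_{t_{i-1}}^{t_i}\langle\alpha,\dot\varphi\rangle\,dt-C\varepsilon_i.$$

By (2.3), for almost every $t\in[t_{i-1},t_i]$,

$$H(x,\alpha)-\langle\alpha,\dot\varphi\rangle\ge-L(\varphi,\dot\varphi)-C_H|\xi|(1+m_i\nu_i|\xi|)-C\varepsilon_i.$$

Using $|\xi|\le m_i\nu_i|\xi|^2+1/\nu_i$ in (3.2), we obtain

$$G_i\ge-b\int_{t_{i-1}}^{t_i}L(\varphi,\dot\varphi)\,dt-C_H/\nu_l-C(\varepsilon_i+\Theta_{i-1,i}).$$

There are at most $b(T+1)$ steps, and $M_k\ge1/C$. Hence

$$EM_l\ge e^{-b(S(\varphi)+\eta/2)-C(1+\Theta_{k,l})}.$$

On the other hand,

$$EM_l\le CP(|X_l-\varphi_l|<\delta/2)+Ce^{-b(S_0+\eta+1)}.$$

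Since $1+\Theta_{k,l}\le\varepsilon_*b$ and $|\varphi_l-\varphi(T)|\le\|g\|\varepsilon_*$, the lemma follows for small $\varepsilon_*$. ∎

### 7.2. Staying near an equilibrium

The next estimate holds for windows of any length.

**Lemma 7.2.** *Given $z\in K$ and $B,\delta,\eta>0$, there are $\delta',\varepsilon_*,C>0$ with the following property. If the schedule is $B$-regular, $[k,l]$ is $\varepsilon_*$-fine and $|x-z|<\delta'$, then for all $y$,*

$$P_{k,x,y}(|X_l-z|<\delta)\ge\exp\big\{-(\Lambda(z)+\eta)(t_l-t_k)-C\beta_k|x-z|^2-C(1+\Theta_{k,l})\big\}.$$

*Proof.* Let $\Pi$ be given by Lemma A.1(a), with $\frac12\operatorname{tr}(\Sigma(z)\Pi)\le\Lambda(z)+\eta/4$. Put $W(x)=\frac12\langle x-z,\Pi(x-z)\rangle$. With $\xi=x-z$, the Riccati equation gives

$$H(x,-m\nabla W)=\tfrac m2\big(\theta|\xi|^2+(m-1)\langle\Pi\xi,\Sigma(z)\Pi\xi\rangle\big)+O(|\xi|^3),$$

uniformly for bounded $m$. Choose $c_2\in(0,1]$ such that the quadratic part is at least $4c_2m^2W$ for all $m\ge1$. Let $\bar m=2B/c_2$. Then choose $h>0$ so small that $W\le4h$ implies $|\xi|<\delta$ and

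$$H(x,-m\nabla W)\ge3c_2m^2W,\qquad1\le m\le\bar m.\tag{7.1}$$

*Step 1: a scale that anticipates drops in the step size.* Define

$$s_l=\varepsilon_l,\qquad s_{i-1}=\min\{\varepsilon_{i-1},\,s_i+c_2\varepsilon_i^2\},\qquad b_i=1/s_i,\qquad m_i=\varepsilon_i/s_i.$$

Equivalently, $s_i=\min_{i\le p\le l}\{\varepsilon_p+c_2\sum_{i<p'\le p}\varepsilon_{p'}^2\}$. If $t_p-t_i\le1$, then $\varepsilon_p\ge\varepsilon_i/B$. Otherwise the sum of squares is at least $\varepsilon_i/(2B)$. Thus $1\le m_i\le\bar m$. The recursion also gives

$$b_i-b_{i-1}\le c_2m_i^2.\tag{7.2}$$

If $s_i>s_{i-1}$, then $s_{i-1}=\varepsilon_{i-1}$, so $s_i/s_{i-1}\le\varepsilon_i/\varepsilon_{i-1}$. The upward variation of $\log s$ on $[k,i]$ is therefore at most $\Theta_{k,i}$. Its total variation is at most $3\Theta_{k,i}+\log\bar m$.

If $m_i>1$, then $s_i-s_{i+1}=c_2\varepsilon_{i+1}^2$, so $\varepsilon_im_i\le B^2c_2^{-1}\log(s_i/s_{i+1})$. Consequently

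$$\sum_{k<i\le l}\varepsilon_im_i\le t_l-t_k+C(1+\Theta_{k,l}).\tag{7.3}$$

*Step 2: a localized test function.* Take $U_i=-m_iW$, so that $\beta_iU_i=-b_iW$. By Step 1, $\sum_{k<p\le i}d_p\le C(1+\Theta_{k,i})$. For a large constant $C_1$, put

$$\Delta_i=C_1\Big(1+\sum_{k<p\le i}d_p\Big),\qquad\hat M_i=M_ie^{\Delta_i},\qquad Z_i=(\hat M_i-e^{-3hb_i})_+.$$

For small $\varepsilon_*$, fineness gives $0\le\Gamma_i+\Delta_i\le hb_i$. In particular, $Z_i>0$ implies $W(X_i)<4h$.

Suppose $Z_{i-1}>0$. Write $W=W(X_{i-1})$ and

$$b'=\min\{b_{i-1},b_i\},\qquad\mu_i=b'/b_{i-1},\qquad M'=\hat M_{i-1}e^{(b_{i-1}-b')W}.$$

We have $Z_{i-1}=\hat M_{i-1}(1-e^{-a})$, where $a=b_{i-1}(3h-W)+\Gamma_{i-1}+\Delta_{i-1}>0$. Likewise $M'-e^{-3hb'}=M'(1-e^{-a'})$, where $a'\ge\mu_ia$. Concavity of $a\mapsto1-e^{-a}$ gives

$$M'-e^{-3hb'}\ge\mu_iZ_{i-1}.\tag{7.4}$$

Let $\lambda=\Lambda(z)+\eta$. Apply (3.2) with (7.1) and (7.2). The increment of $\Delta_i$ absorbs the error $O(d_i)$. The other errors are $O(\varepsilon_i\sqrt W+\varepsilon_i^2)$, hence at most $c_2W+C\varepsilon_i^2$. Therefore

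$$E[Z_i\mid\mathcal F_{i-1}]\ge M'e^{c_2W-(\lambda-\eta/2)\varepsilon_im_i}-e^{-3hb'}.$$

If $W\ge h$, the first exponent is nonnegative. If $W<h$, then $e^{-3hb'}\le M'e^{-2h\beta_i/B}=M'\,o(\varepsilon_i)$, and the right side is at least $M'e^{-\lambda\varepsilon_im_i}$. In both cases (7.4) gives

$$E[Z_i\mid\mathcal F_{i-1}]\ge\mu_ie^{-\lambda\varepsilon_im_i}Z_{i-1}.\tag{7.5}$$

This inequality is trivial when $Z_{i-1}=0$.

*Step 3: conclusion.* Choose $\delta'$ such that $|x-z|<\delta'$ implies $W(x)\le h$. Then $Z_k\ge\frac12e^{-\bar m\beta_kW(x)}$. By Step 1, $\prod_i\mu_i\ge e^{-\Theta_{k,l}}$. Finally,

$$Z_l\le e^{C(1+\Theta_{k,l})}1\{|X_l-z|<\delta\}.$$

Iterating (7.5) and using (7.3) proves the lemma. ∎

### 7.3. Proof of the lower bound

Let $O\subset\mathbb R^d$ be open. Since $\inf_OI=\inf_OI_0$, it suffices to prove

$$\liminf_n\beta_n^{-1}\log P(X_n\in O)\ge-a_j-V(K_j,x')$$

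whenever $x'\in O$, $K_j$ is attainable and the right side is finite.

Fix $\eta>0$ and take $\delta,T$ from Lemma 3.6(b). Choose $k=k(n)$ with $t_n-t_k\to T$. By Lemma 7.1, for large $n$,

$$P(X_n\in O)\ge e^{-\beta_n(V(K_j,x')+2\eta)}P(X_k\in K_j^\delta).$$

By attainability, Lemma 3.6(b) with endpoint $z_j$, and Lemma 7.1, for each $\delta'>0$ there are arbitrarily large $k_1$ with $P(|X_{k_1}-z_j|<\delta')>0$.

If $\gamma<1/2$, then $j\notin\mathcal U$, and Lemma 6.3 shows that $P(X_k\in K_j^\delta)$ is bounded away from zero.

If $\gamma\ge1/2$, Lemma 7.2 on $[k_1,k]$ gives, for all large $k$,

$$P(X_k\in K_j^\delta)\ge\exp\{-(\Lambda_j+\eta)t_k-C\log k\}.\tag{7.6}$$

Here $t_k/\beta_n$ tends to $2c^2$ for $\gamma=1/2$ and to $0$ for $\gamma>1/2$. In every case, letting $\eta\to0$ completes the proof. ∎

## 8. Proof of Theorem 3.2

The lower bound follows from (7.6), applied to a small neighborhood of a class with $\Lambda_j=\Lambda_*$.

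For the upper bound, fix a small $\eta>0$ and let $k_1=\lceil\eta n\rceil$. Take $\delta'$ from Lemma 6.3, valid for all $j\notin\mathcal U$. The probability of visiting $K_{\rm s}^{\delta'}$ during $[k_1,n]$ and ending outside $K_{\rm s}^\delta$ is at most $e^{-n^\gamma/C}$ for large $n$. This is negligible, because $t_n=o(n^\gamma)$. It remains to bound the probability of the event $E_n$ that no such visit occurs.

We use a test function $U$ for which $\beta_nU$ is only of order $\log^2n$. Let $\theta>0$ be small in terms of $\eta$, and put $\sigma=\varepsilon_{k_1}\log n$. Take $q_\sigma$ and $\kappa$ from Lemma 6.1 with parameter $\min\{\eta/4,\theta c_0/2\}$.

By (B.2) and compactness, $\operatorname{dist}(f(x),f(K))\le C_2|\bar g(x)|^2$ on $\mathcal X$. Set $\sigma'=C_2\kappa\sigma$. Let $\Phi'$ be the convolution of

$$s\mapsto\min\{1,2\sigma'/\operatorname{dist}(s,f(K))\}$$

with a standard mollifier of radius $\sigma'$. Let $\Phi$ be its primitive that vanishes at $\min_{\mathcal X}f$. On $\mathcal X$ we then have

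$$\min\{1,\kappa\sigma/|\bar g|^2\}\le\Phi'(f)\le1,\qquad|\Phi(f)|\le C\sigma\log(1/\sigma).\tag{8.1}$$

The function being mollified changes by a bounded factor on intervals of length $2\sigma'$. Hence $|\Phi''|\le C\Phi'/\sigma$ and $|\Phi'''|\le C\Phi'/\sigma^2$.

For $k_1\le k\le n$, take

$$U_k=U=\theta\,\Phi(f)-(1-\theta)q_\sigma.$$

Since $\varepsilon_k\le\sigma/\log n$, Proposition 3.5 applies with constants independent of $n$. Write $\xi(x)=\Phi'(f(x))|\bar g(x)|^2$. By (8.1), $\Phi'(f)=1$ on $N(\kappa\sigma)$. Convexity and (2.4) therefore give

$$H(x,\nabla U)\le-\tfrac12\theta c_0\,\xi(x)\quad\text{on }\mathcal X.$$

We bound the sum of the Hamiltonian term, the trace term and $O(e_k)$ in (3.2).

- On $N_j(\sigma)$, we have $D_2\le C$, $D_3\le C\sigma^{-1/2}$ and $|\nabla U|\le C|\bar g|$. As in Step 3 of Lemma 6.2, the sum is at most $(\eta-\Lambda_j)\varepsilon_k$ for large $n$.
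- Off $N(\sigma)$, (8.1) gives $\xi\ge\sigma$. Within distance $\varepsilon_k\|g\|$ of $x$, both $\Phi'(f)$ and $|\bar g|$ change by a bounded factor. Thus $D_2\le C\xi/\sigma$ and $D_3\le C\xi/\sigma^2$. The trace term and $e_k$ are then $O(\xi/\log n)$. For large $n$, the sum is at most $-\frac14\theta c_0\sigma\le-\Lambda_*\varepsilon_k$.

The remaining terms in (3.2) have deterministic bounds that sum to at most

$$\beta_n\sup_{\mathcal X}|U|+C\varepsilon_{k_1}/\sigma=O(\log^2n).$$

Also $|\log M_k|=O(\log^2n)$. For large $n$, the process avoids $N_j(\sigma)$ for all $j\notin\mathcal U$ on the event $E_n$. Conditioning one step at a time gives

$$e^{-O(\log^2n)}P(E_n)\le E[M_n1_{E_n}]\le e^{-(\Lambda_*-\eta)(t_n-t_{k_1})+O(\log^2n)}.$$

Since $\log^2n=o(t_n)$ and $t_{k_1}/t_n\to\eta^{1-\gamma}$, letting $\eta\to0$ completes the proof. ∎

## 9. Proof of Theorem 3.4

Write $\tau_k=t_n-t_k$ for the ODE time that remains after step $k$.

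### 9.1. The bound for all admissible schedules

Fix $R>\mathcal C^{-1/2}$, put $r=R\sqrt n$, and let $\eta\in(0,1)$ satisfy $e^\eta<R^2\mathcal C$. We show that

$$\mathcal R_n\ge\exp\{-r-C\sqrt{\eta n}-o(\sqrt n)\},\tag{9.1}$$

with $C$ independent of $\eta$. Part (a) follows by letting $\eta\to0$ and then $R\downarrow\mathcal C^{-1/2}$.

For each $j\in\mathcal U$, choose $i(j)\notin\mathcal U$ with $V(K_{i(j)},K_j)=V_j$. By Lemma 3.6(b), all points near $z_{i(j)}$ are joined to $z_j$ by paths of action at most $V_j+\eta$. By resting at $z_j$, we may give these paths one duration $T$ for all $j$. In each use of Lemma 7.2, we decrease $\delta'$ so that its constants satisfy $C\delta'^2\le\eta$.

*Step 1: an effective starting time.* Take $T_0,S_0$ from Lemma 3.6(c), and let $B'=B^{2T_0+3}$. Let $k_0$ be the last $k\le n$ with $t_k\ge T_0$ and $\beta_k\le\sqrt{\eta n}$. If there is none, let $k_0=0$.

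For large $n$, either $k_0=n$ or $\beta_k\ge\sqrt{\eta n}/B'$ on $[k_0,n]$. This follows from regularity. If $t_n<T_0$, one also uses that some step is at most $T_0/n$. In particular, $\tau_{k_0}\le B'\sqrt{n/\eta}$. By (2.1), all windows used below are $\varepsilon_*$-fine for large $n$, for any fixed $\varepsilon_*$.

We can place $X_{k_0}$ near any prescribed $z_i$ at a small cost. If $k_0=0$, we choose $X_0=z_i$. Otherwise we apply Lemma 7.1 on a window of duration $T_0+o(1)$ that ends at $k_0$. Whatever the state at the start of that window, $|X_{k_0}-z_i|<\delta'$ with probability at least $\exp\{-(S_0+1)B'\sqrt{\eta n}\}$. In either case, the initial term in Lemma 7.2 at step $k_0$ is at most $\sqrt{\eta n}$.

Suppose $\tau_{k_0}\le r/\Lambda_*+T+1$. Choose $i$ with $\Lambda_i=\Lambda_*$ and apply Lemma 7.2 on $[k_0,n]$. This gives (9.1). From now on, assume $\tau_{k_0}>r/\Lambda_*+T+1$.

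*Step 2: a time at which failure is cheap.* For $k$ with $\tau_k\le r/\Lambda_*$, let $k'\ge k_0$ be the last index with $t_k-t_{k'}\ge T$. Call such a $k$ *good* if $\Theta_{k',k}\le\eta$, and *bad* otherwise. Exchanging the order of summation gives

$$\sum_{k\text{ bad}}\varepsilon_k\le\eta^{-1}\sum_k\varepsilon_k\Theta_{k',k}\le\eta^{-1}(T+1)\Theta_{0,n}=o(\sqrt n).$$

Suppose every good $k$ satisfied $e^\eta\beta_k>r\ell(\tau_k/r)$. The function $\ell$ is nonincreasing and vanishes beyond $1/\Lambda_*$, so we would have

$$e^\eta n\ge\sum_{k\text{ good}}e^\eta\beta_k\varepsilon_k\ge\sum_{k=1}^n\varepsilon_k\,r\ell(\tau_k/r)-o(n)\ge r^2\mathcal C-o(n).$$

This contradicts $e^\eta<R^2\mathcal C$ for large $n$. Hence there are a good $k$ and $j\in\mathcal U$ such that $b=\max_{k'\le i\le k}\beta_i\le e^\eta\beta_k$ satisfies

$$V_jb+\Lambda_j\tau_k\le r.$$

*Step 3: the failing run.* Place $X_{k_0}$ near $z_{i(j)}$ as in Step 1, and require the following three events in turn. By the cost of an event we mean an upper bound on minus the logarithm of its conditional probability.

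1. The process is near $z_{i(j)}$ at step $k'$. Since $\Lambda(z_{i(j)})=0$, Lemma 7.2 gives the cost $\eta\tau_{k_0}+\sqrt{\eta n}+o(\sqrt n)$.
2. It is within $\delta'$ of $z_j$ at step $k$. Lemma 7.1 gives the cost $b(V_j+2\eta)$.
3. It is near $z_j$, and hence outside $K_{\rm s}^\delta$, at step $n$. Lemma 7.2 gives the cost $(\Lambda_j+\eta)\tau_k+\eta b+o(\sqrt n)$.

We have $b\le r/V_j$, $\tau_k\le r/\Lambda_*$ and $\eta\tau_{k_0}\le B'\sqrt{\eta n}$. Adding the costs by the Markov property gives (9.1). ∎

### 9.2. An optimal schedule

Fix $0<R<\mathcal C^{-1/2}$ and put $r=R\sqrt n$. We treat the final accuracy requirement as an additional saddle, with index $0$. Let

$$K_0=\{x:\operatorname{dist}(x,K_{\rm s})>\delta/2\},\qquad V_0=V(K_{\rm s},K_0)\in(0,\infty).$$

Define $\tilde\ell$ as $\ell$, with the maximum taken over $\mathcal U\cup\{0\}$. Choose $\Lambda_0>\max_{j\in\mathcal U}\Lambda_j$ so large that $R^2\int\tilde\ell<1$. This is possible because $\int\tilde\ell\le\mathcal C+1/(2\Lambda_0V_0)$.

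Define the schedule backwards from the horizon:

$$\tau_n=0,\qquad\beta_k=\max\{r\tilde\ell(\tau_k/r),\,n^{1/4}\},\qquad\tau_{k-1}=\tau_k+1/\beta_k,\qquad k=n,\dots,1.\tag{9.2}$$

The steps are nonincreasing, and $n^{1/4}\le\beta_k\le r/V_0$. The map $\tau\mapsto r\tilde\ell(\tau/r)$ has a Lipschitz constant independent of $n$, so the schedule is $2$-regular for large $n$.

The number of $k\ge1$ with $\tau_k\le r/\Lambda_*$ is the sum of $\beta_k(\tau_{k-1}-\tau_k)$ over these $k$. This sum is at most $r^2\int\tilde\ell+O(n^{3/4})<n$. Hence $\tau_0>r/\Lambda_*$, and for all $j\in\mathcal U\cup\{0\}$ and $0\le k\le n$,

$$\Lambda_j\tau_0\ge r,\qquad V_j\beta_k+\Lambda_j\tau_k\ge r.\tag{9.3}$$

Fix $\eta\in(0,\Lambda_*)$. For $j\in\mathcal U\cup\{0\}$, the function $-\min\{V(\cdot,K_j),V_j\}$ is dominated. Apply Lemma 6.2 to each of these functions, with $F=N_0:=\mathcal X\setminus K_{\rm s}^\delta$ and a common $\sigma$, and subtract $\eta$. Write $N_i=N_i(\sigma)$ for $i\ge1$. We obtain functions $U^j$ that satisfy (6.1) and

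$$U^j\le0\ \text{ on }\mathcal X,\qquad U^j\ge-2\eta\ \text{ on }N_j,\qquad U^j\le-V_j\ \text{ on }N_i\text{ whenever }K_i\subset K_{\rm s}.$$

Fix an arbitrary initial state and set

$$\lambda_j=\Lambda_j-\eta,\qquad r'=(1-\eta/\Lambda_*)r,\qquad p_j=\max_{0\le k\le n}e^{-\lambda_j\tau_k}P(X_k\in N_j).$$

Let $M_k$ be built from $U^j$. The first term in (6.1) is nonpositive. Suppose $X_{k-1}$ lies outside $N(\sigma)$, or in some $N_i(\sigma)$ with $\Lambda_i\ge\Lambda_j$. Then, for large $n$,

$$G_k\le-\lambda_j\varepsilon_k+C(\varepsilon_{k-1}-\varepsilon_k).$$

In the remaining cases $G_k\le C$. There $M_{k-1}\le C$, and $M_{k-1}\le Ce^{-V_j\beta_{k-1}}$ if the class lies in $K_{\rm s}$. Using (9.3), we get

$$e^{-\lambda_j\tau_k}EM_k\le e^{C(\varepsilon_{k-1}-\varepsilon_k)}e^{-\lambda_j\tau_{k-1}}EM_{k-1}+C\Big(e^{-r'}+\sum_{i\in\mathcal U:\,\Lambda_i<\Lambda_j}p_i\Big).$$

The initial term satisfies $e^{-\lambda_j\tau_0}M_0\le Ce^{-r'}$, and the factors $e^{C(\varepsilon_{k-1}-\varepsilon_k)}$ have a bounded product. On $\{X_k\in N_j\}$ we have $M_k\ge e^{-2\eta\beta_n}/C$. Therefore

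$$p_j\le Cn\,e^{2\eta\beta_n}\Big(e^{-r'}+\sum_{i\in\mathcal U:\,\Lambda_i<\Lambda_j}p_i\Big).$$

Induction in the order of increasing $\Lambda_j$, ending with $j=0$, gives

$$P(X_n\notin K_{\rm s}^\delta)\le p_0\le\big(Cn\,e^{2\eta r/V_0}\big)^{J+1}e^{-r'},$$

uniformly in the initial state. The schedule does not depend on $\eta$, so letting $\eta\to0$ yields $\limsup_nn^{-1/2}\log\mathcal R_n\le-R$.

Finally, let $R$ increase to $\mathcal C^{-1/2}$ sufficiently slowly with $n$. The resulting schedules are nonincreasing and $2$-regular, with $\varepsilon_n\to0$, so they are admissible. Together with part (a), this proves (b). ∎

## Appendix A. Two Riccati equations

The following facts are standard in linear-quadratic control; compare [1, 23].

**Lemma A.1.** *Let $A$ be a real square matrix, let $\Sigma$ be positive definite, and let $\Lambda=\sum_{\lambda\in\operatorname{spec}A}(\operatorname{Re}\lambda)_+$.*

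*(a) For $\eta>0$, there are $\theta>0$ and a positive definite $\Pi$ such that*

$$A^T\Pi+\Pi A=\Pi\Sigma\Pi-\theta\,\mathrm{Id},\qquad\tfrac12\operatorname{tr}(\Sigma\Pi)\le\Lambda+\eta.$$

*(b) There is a symmetric $\Xi$ such that*

$$A^T\Xi+\Xi A=\Xi A\Sigma A^T\Xi,\qquad\tfrac12\operatorname{tr}(\Sigma A^T\Xi A)=\Lambda.$$

*Proof.* (a) For each $\theta>0$, the equation has a positive definite solution for which $A-\Sigma\Pi$ is stable. The eigenvalues of $A-\Sigma\Pi$, together with their negatives, are the eigenvalues of

$$\begin{pmatrix}A&-\Sigma\\-\theta\,\mathrm{Id}&-A^T\end{pmatrix};$$

see [26]. As $\theta\to0$, it follows that $\operatorname{tr}(A-\Sigma\Pi)\to-\sum_{\lambda\in\operatorname{spec}A}|\operatorname{Re}\lambda|$. Hence $\operatorname{tr}(\Sigma\Pi)\to2\Lambda$.

(b) If $\Lambda=0$, take $\Xi=0$. Otherwise let $E$ be the quotient map by the center-stable subspace of $A$. Then $EA=A_{\rm u}E$, where $A_{\rm u}$ has the unstable eigenvalues of $A$. The map $EA$ is onto, so $\Sigma_{\rm u}=EA\Sigma A^TE^T$ is positive definite. The positive definite matrix

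$$Q=\int_0^\infty e^{-sA_{\rm u}}\Sigma_{\rm u}e^{-sA_{\rm u}^T}ds$$

solves $A_{\rm u}Q+QA_{\rm u}^T=\Sigma_{\rm u}$. Take $\Xi=E^TQ^{-1}E$. Both sides of the required equation equal $E^TQ^{-1}\Sigma_{\rm u}Q^{-1}E$. Moreover

$$\operatorname{tr}(\Sigma A^T\Xi A)=\operatorname{tr}(\Sigma_{\rm u}Q^{-1})=2\operatorname{tr}A_{\rm u}=2\Lambda.\qquad∎$$
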